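\documentclass[prx,aps,twocolumn,notitlepage]{revtex4-2}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{physics}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Coh}{\mathcal{C}}
\newcommand{\Erg}{\mathcal{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Entanglement in Non-Ideal Measurement Heat Engines with Arbitrary Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask when entanglement can improve a measurement engine whose pointer is at non-zero temperature. We prove that, in every finite dimension and for every unitary feedback, time-sharing between two classically correlated engines reproduces the work of an entangled engine with at least the same efficiency. This holds for all unbiased measurements, and for all non-invasive measurements that destroy the coherence between levels they discriminate. For unbiased measurements the classical engine can be made strictly better, by an amount bounded below in terms of the relative entropy of entanglement. If cooling the pointer increases the work, the optimal classical engine also needs less cooling. The restriction on non-invasive measurements cannot be dropped: we construct a maximally faithful one for which an entangled two-qubit engine is more efficient than every separable engine with the same work output.
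\end{abstract}

\maketitle

\section{Introduction}

Measurement engines turn the record and the back-action of a quantum measurement into work~\cite{elouard,bresque}, and the value of quantum correlations to such machines has been examined from several sides. Correlations with a measured ancilla increase the extractable work~\cite{daemonic}. If the ancilla is measured projectively, however, dephasing it beforehand removes the entanglement and leaves this work unchanged~\cite{bernards}. Quantum advantages are known for measurements that are themselves coherent in energy or entangling~\cite{brandner,mayo,biswas}. Ideal projective measurements, on the other hand, need pointers of deficient rank, which the third law excludes. With a thermal pointer, a measurement can be unbiased or non-invasive, but it cannot be both~\cite{guryanova,debarba}. The net gain from a noisy energy measurement of this kind was recently analysed in Ref.~\cite{morrone}.

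Panda, Binder and Vinjanampathy~\cite{pbv} compared entangled and thermally correlated engines driven by such measurements. For two qubits with swap feedback, their efficiency curves favour the thermally correlated engine outside a small range of pointer temperatures, and place its optimum at a hotter pointer. They proposed that these findings extend to all feedback engines. Their argument is that only the populations of the working state matter. This is true for swap feedback, but a non-ideal measurement can leave coherence behind, and a general feedback converts that coherence into work~\cite{coherg}. Dephasing the working state then lowers the output, so neither their argument nor that of Ref.~\cite{bernards} applies.

Here we prove the proposed extension for a large class of measurements and show that it fails in general. In place of the dephased state we use rearrangements of the \emph{eigenvalues} of the entangled state, with weights taken from determinantal probability. These match any entangled engine, whatever its feedback (Result 1). The class covered contains all the couplings of Ref.~\cite{pbv}. We then turn the two observations of that work into theorems valid in any dimension, with a lower bound on the efficiency gap (Results 2 and 3). Finally, we give a maximally faithful measurement in the energy basis for which entanglement does help (Result 4).

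Section~\ref{sec:meas} sets out the measurement model. Section~\ref{sec:engine} describes the cycle and derives Results 1--3. Section~\ref{sec:qubits} treats two qubits, including the counterexample, and Sec.~\ref{sec:disc} discusses the scope of the results.

\section{Non-Ideal Measurements and Cooling Cost}\label{sec:meas}

The working medium $AB$ has finite dimension $d$ and Hamiltonian $H=H_A\otimes I+I\otimes H_B$, with product eigenbasis $\{\ket{i}\}$. The measured part $M$ is either $B$ or all of $AB$, with eigenbasis $\{\ket{m}\}$. We write $\Delta$ for complete dephasing in $\{\ket{i}\}$ and $\Delta_M$ for dephasing of $M$ alone. Both produce separable states. The bath temperature is $T=1/\beta>0$. The von Neumann, relative and binary entropies are $S$, $D$ and $h$.

The pointer is finite dimensional, with $H_P=\sum_k e_k\ketbra{k}$ and Gibbs state $\tau_\beta$. It is first cooled to $\tau=\tau_{\beta'}=\sum_x\tau_x\ketbra{x}$, where $\beta\le\beta'<\infty$. We charge
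\begin{align}
E_{cool}&=(\beta'/\beta-1)\Tr[H_P(\tau_\beta-\tau)]\nonumber\\
&=T\,[D(\tau\|\tau_\beta)+D(\tau_\beta\|\tau)].\label{cool}
\end{align}
This is the cost of a swap with a thermal copy of the pointer whose gaps are scaled by $\beta'/\beta$. For a qubit it is the expression used in Ref.~\cite{pbv}.

A unitary $U$ then couples $M$ to the pointer, which is read in the basis $\{\ket{k}\}$. We call the pointer and $U$ together the \emph{apparatus}. Reading $k$ leaves the medium in the unnormalised state
\begin{equation}
\I_k(\rho)=\bra{k}U(\rho\otimes\tau)U^\dagger\ket{k}.
\end{equation}
The readings are grouped into blocks, and the block with projector $\Pi_m$ indicates the result $m$.

A measurement is \emph{unbiased} if, for every input, block $m$ occurs with probability equal to the initial population of $\ket{m}$~\cite{guryanova}. Since all $\tau_x>0$, each operator $\bra{k}U\ket{x}$ with $k$ in block $m$ must then annihilate the levels of $M$ other than $\ket{m}$. At every pointer temperature we therefore have
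\begin{equation}
\I_k(\rho)=\bra{m}\rho\ket{m}\otimes\omega_k ,\label{unb}
\end{equation}
where $\omega_k\ge0$ acts on $M$ and does not depend on $\rho$. The first factor is an operator on $A$ if $M=B$, and a number if $M=AB$.

A \emph{non-invasive} measurement has $U=\sum_m\ketbra{m}\otimes U_m$. Writing $U_i$ for the pointer unitary selected by $\ket{i}$, we obtain
\begin{equation}
[\I_k(\rho)]_{ij}=\Gamma^k_{ij}\,\rho_{ij},\qquad
\Gamma^k_{ij}=\bra{k}U_i\tau U_j^\dagger\ket{k}.\label{schur}
\end{equation}
The matrix $\Gamma^k$ is positive semidefinite, and $\Gamma^k_{ii}$ is the probability of reading $k$ on level $i$.

We say that such a coupling has a \emph{ready subspace} if there is a projector $R$, commuting with $H_P$, such that
\begin{equation}
U_mRU_m^\dagger=\Pi_m\quad\text{for all }m.\label{ready}
\end{equation}
The result is then correct with probability $f=\Tr[R\tau]$. The non-invasive couplings of Ref.~\cite{pbv} have this form. So does every \emph{maximally faithful} coupling, meaning one that maximises the probability of a correct result for each $m$, if all blocks have rank $\nu$ and a gap separates the $\nu$ lowest pointer levels from the rest. In that case $R$ projects onto those levels.

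The property that matters for our main result is
\begin{equation}
\Gamma^k_{ij}=0\quad\text{whenever}\quad\Gamma^k_{ii}\neq\Gamma^k_{jj}.\label{reg}
\end{equation}
It says that a reading which favours one level over another also destroys the coherence between them. We call an apparatus \emph{regular} if it is unbiased, or if it is non-invasive and obeys Eq.~\eqref{reg}, or if $U$ permutes the basis states $\ket{i}\ket{k}$.

Equation~\eqref{reg} holds whenever all the states $U_i\tau U_i^\dagger$ are diagonal. Indeed, $U_i^\dagger\ket{k}$ is then an eigenvector of $\tau$ with eigenvalue $\Gamma^k_{ii}$, and eigenvectors with different eigenvalues are orthogonal. For non-degenerate $H_P$, this includes the maximally faithful couplings that leave the least energy in the pointer for each $m$. There $U_m\tau U_m^\dagger$ splits into two blocks of fixed spectrum, on $\Pi_m$ and on its complement, and minimising the energy makes both blocks diagonal.

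\section{Bipartite Engines with Arbitrary Feedback}\label{sec:engine}

We use the four-stage cycle of Ref.~\cite{pbv} with two changes. The feedback is arbitrary, and preparation and reset are charged their minimal work cost, which is the change of the free energy $F(\rho)=\Tr[H\rho]-TS(\rho)$~\cite{esposito}.\\

\noindent\textbf{(i) Preparation:} The input $\rho$ is made from a diagonal reference state $\rho_{cl}$, at cost $E_{prep}=F(\rho)-F(\rho_{cl})$.\\

\noindent\textbf{(ii) Correlation:} The pointer is cooled and coupled to the medium. The coupling costs
\begin{equation}
E_{corr}=\sum_k\Tr[H\I_k(\rho)]-\Tr[H\rho]+E_{ptr},
\end{equation}
where $E_{ptr}=\sum_ke_k\Tr\I_k(\rho)-\Tr[H_P\tau]$.\\

\noindent\textbf{(iii) Feedback:} On reading $k$, any unitary $V_k$ may be applied to $AB$. The output state and the extracted work are
\begin{align}
\sigma&=\sum_kV_k\I_k(\rho)V_k^\dagger,\\
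W&=\sum_k\Tr[H\I_k(\rho)]-\Tr[H\sigma].
\end{align}

\noindent\textbf{(iv) Reset:} The pointer thermalises at no cost. The medium returns to $\rho_{cl}$ at cost $E_{reset}=F(\rho_{cl})-F(\sigma)$.\\

For $W>0$, the efficiency is $W$ divided by the sum of the four costs. Adding them gives
\begin{align}
\eta&=\frac{W}{W+L},\nonumber\\
L&=E_{cool}+E_{ptr}+T[S(\sigma)-S(\rho)].\label{loss}
\end{align}
At equal work, the better engine is thus the one with the smaller \emph{loss} $L$. Reference~\cite{pbv} omits the entropy term in $F$ and sets a negative mean reset cost to zero. We call this the \emph{energy accounting}, and we say explicitly when a statement also holds for it.

The loss is never negative. Let $\tau_{out}$ be the pointer state after the readout. Coupling, readout and feedback form a unital channel on medium and pointer, so subadditivity gives $S(\sigma)+S(\tau_{out})\ge S(\rho)+S(\tau)$. Hence $L\ge E_{cool}+TD(\tau_{out}\|\tau_\beta)-TD(\tau\|\tau_\beta)$, and
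\begin{equation}
L\ge TD(\tau_\beta\|\tau)\ge0.\label{second}
\end{equation}

All comparisons below are between engines that share one apparatus. An engine is \emph{classical} if its input is diagonal, as it is for the thermally correlated engine of Ref.~\cite{pbv}. A \emph{schedule} runs finitely many engines in a predetermined order with given frequencies. Its work and costs are averages per cycle. Because the order is fixed in advance, a schedule generates no extra record that would have to be erased.

Dephasing the input does not in general preserve the work. Take $B$ and the pointer to be qutrits, and let $U_m$ exchange pointer levels $0$ and $m$, as in Ref.~\cite{pbv}. For the input $(\ket{01}+\ket{10})/\sqrt2$, readings $0$ and $1$ dephase the state, while $\I_2(\rho)=\tau_2\rho$ is still pure. On reading $2$, feedback can take the entangled input to the ground state. It cannot do this for the dephased input if the ground state is non-degenerate.

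A better classical substitute comes from the following lemma. For a positive semidefinite matrix $X$, let $\lambda(X)$ list its eigenvalues in decreasing order. Let $K_r(X)$ be the sum of the first $r$, with $K_r(X)=\Tr X$ when $r$ exceeds the size of $X$. We write $X[J]$ for the principal submatrix on a set $J$ of levels. For a permutation $\pi$, define the \emph{rearrangement}
\begin{equation}
\rho_\pi=\sum_i\lambda_{\pi(i)}(\rho)\ketbra{i}.
\end{equation}
If $\rho$ is prepared unitarily from $\rho_{cl}$, then $\rho_\pi$ is prepared from the same $\rho_{cl}$ by permuting levels. We use standard facts about majorisation, denoted $\prec$, from Ref.~\cite{bhatia}.\\

\noindent\textbf{Lemma.} \emph{For every state $\rho$ there are probabilities $w_\pi$ with $\sum_\pi w_\pi\rho_\pi=\Delta\rho$ such that, for all $J$ and $r$,}
\begin{equation}
K_r(\rho[J])\le\sum_\pi w_\pi K_r(\rho_\pi[J]).\label{lemma}
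\end{equation}

\noindent\emph{Proof.} We need two results on determinantal measures, both due to Lyons~\cite{lyons} in the form used here (see also Sec.~2 of Ref.~\cite{lyonsicm}). First, for every orthogonal projector $Q$ of rank $n$ on $\mathbb{C}^d$, there is a random $n$-element set $Y$ of levels with
\begin{equation}
\Pr(J\subseteq Y)=\det Q[J]\quad\text{for all }J.\label{dpp}
\end{equation}
Second, if $Q\le Q'$ are projectors, the law of $Y'$ stochastically dominates that of $Y$. By Strassen's theorem~\cite{strassen}, the two sets can then be drawn jointly with $Y\subseteq Y'$.

Let $Q_n$ project onto the first $n$ eigenvectors of $\rho$. Then $\rho=\sum_{n=1}^d\mu_nQ_n$, where $\mu_n=\lambda_n-\lambda_{n+1}\ge0$ and $\lambda_{d+1}=0$. Joining the couplings of consecutive pairs into a Markov chain gives random sets $Y_1\subset\dots\subset Y_d$, each obeying Eq.~\eqref{dpp} for its own $Q_n$. Exactly one level enters at each step. Let $\pi(i)$ be the step at which $i$ enters, and let $w_\pi$ be the law of $\pi$. Then
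\begin{equation}
\rho_\pi=\sum_n\mu_n\sum_{i\in Y_n}\ketbra{i}.
\end{equation}
Its mean is $\Delta\rho$, because $\Pr(i\in Y_n)=(Q_n)_{ii}$. The $r$ largest entries of $\rho_\pi[J]$ belong to the first $r$ levels of $J$ to enter, so
\begin{equation}
K_r(\rho_\pi[J])=\sum_n\mu_n\min(r,|Y_n\cap J|).\label{layers}
\end{equation}

Fix $n$, and let $a_1\ge a_2\ge\dots$ be the eigenvalues of $Q_n[J]$, which lie in $[0,1]$. By Eq.~\eqref{dpp},
\begin{align}
\mathbb{E}\,\xi^{|Y_n\cap J|}&=\sum_{J'\subseteq J}(\xi-1)^{|J'|}\det Q_n[J']\nonumber\\
&=\prod_j(1-a_j+a_j\xi).
\end{align}
This is the known fact that $|Y_n\cap J|$ is distributed as a sum of independent bits with means $a_j$~\cite{hkpv}. The sum of the first $r$ bits exceeds neither $r$ nor the total. Therefore
\begin{equation}
\mathbb{E}\min(r,|Y_n\cap J|)\ge K_r(Q_n[J]).
\end{equation}
Insert this in the mean of Eq.~\eqref{layers}. Ky Fan's inequality $K_r(\rho[J])\le\sum_n\mu_nK_r(Q_n[J])$ then gives Eq.~\eqref{lemma}.\done

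The identity $\sum_\pi w_\pi\rho_\pi=\Delta\rho$ alone is Schur's theorem. The lemma adds that one choice of weights controls every subset of levels, and this lets one schedule serve all the readings.

The largest work available from a reading is its ergotropy~\cite{ergotropy}. In terms of the energies $E_1\le\dots\le E_d$ of $H$, it is
\begin{equation}
\Erg(X)=\Tr[(H-E_d)X]+\sum_{r<d}(E_{r+1}-E_r)K_r(X).\label{erg}
\end{equation}
It is attained by the \emph{passive feedback}, which places the eigenvalues of $X$ on the levels in order of increasing energy. For any feedback, Ky Fan's inequality gives
\begin{equation}
\lambda(\sigma)\prec y(\rho):=\sum_k\lambda(\I_k(\rho)),\label{y}
\end{equation}
with equality for the passive one. The passive feedback thus maximises $W$ and minimises $L$ at the same time.\\

\noindent\textbf{Result 1 (classical engines suffice).} \emph{Let $\rho$ be any state, with weights $w_\pi$ as in the lemma.}

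\emph{(a) For every regular apparatus and every reading $k$,}
\begin{equation}
\Erg(\I_k(\rho))\le\sum_\pi w_\pi\,\Erg(\I_k(\rho_\pi)).\label{perreading}
\end{equation}

\emph{(b) For every regular apparatus and every feedback on $\rho$, a schedule of classical engines with inputs $\rho_\pi$ has the same $W$, $E_{prep}$, $E_{cool}$ and $E_{corr}$, and no larger $E_{reset}$. This also holds in the energy accounting.}

\emph{(c) Conversely, let $E_1<E_2$ and let a non-invasive apparatus violate Eq.~\eqref{reg}. Then there are a full-rank $\rho$ and a reading for which Eq.~\eqref{perreading} fails for all probabilities $w_\pi$ with $\sum_\pi w_\pi\rho_\pi=\Delta\rho$.}\\

\noindent\emph{Proof.} (a) Fix $k$. We first show that there are sets $J_x$ and numbers $c_x\ge0$, independent of $\rho$, such that
\begin{equation}
K_r(\I_k(\rho))\le K_r\Big(\bigoplus_xc_x\,\rho[J_x]\Big),\label{blocks}
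\end{equation}
with equality for diagonal $\rho$. There are three cases.

For an unbiased measurement, use Eq.~\eqref{unb}. The $c_x$ are the eigenvalues of $\omega_k$, and every $J_x$ is the set of levels in which $M$ is in state $\ket{m}$.

For a permutation $U$, the operator $\bra{k}U\ket{x}$ maps a set $J_x$ of levels injectively to levels and annihilates the others. The images for different $x$ are disjoint, so we take $c_x=\tau_x$.

For a non-invasive measurement obeying Eq.~\eqref{reg}, let the $c_x$ be the distinct non-zero values of $\Gamma^k_{ii}$, and let $J_x$ be the set of levels with value $c_x$. Then $\I_k(\rho)$ is block diagonal. Each block is the entrywise product of $c_x\rho[J_x]$ with a positive semidefinite matrix of unit diagonal. Such a product is a unital channel, so it cannot increase any $K_r$, and it fixes diagonal matrices.

Now $K_r$ of a direct sum is the maximum of $\sum_xK_{r_x}$ over all splittings $r=\sum_xr_x$. Choose a splitting that is optimal for the right side of Eq.~\eqref{blocks}. The lemma gives
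\begin{align}
K_r(\I_k(\rho))&\le\sum_\pi w_\pi\sum_xc_xK_{r_x}(\rho_\pi[J_x])\nonumber\\
&\le\sum_\pi w_\pi K_r(\I_k(\rho_\pi)).\label{dom}
\end{align}
In all three cases, $\Tr\I_k(\rho)$ and $\Tr[H\I_k(\rho)]$ are linear functions of $\Delta\rho$. They therefore equal their averages over the $\rho_\pi$. Equation~\eqref{erg} now yields Eq.~\eqref{perreading}.

(b) Put $\bar y=\sum_\pi w_\pi y(\rho_\pi)$. Schur's theorem and Eqs.~\eqref{y} and~\eqref{dom} give
\begin{equation}
\operatorname{diag}\sigma\prec\lambda(\sigma)\prec y(\rho)\prec\bar y.
\end{equation}
Hence $\operatorname{diag}\sigma=\sum_\kappa v_\kappa\,\kappa\bar y$ for some probabilities $v_\kappa$ on permutations $\kappa$ of the components. Define the engine $(\pi,\kappa)$ to have input $\rho_\pi$ and a feedback that turns $\I_k(\rho_\pi)$ into the diagonal matrix with entries $\kappa\lambda(\I_k(\rho_\pi))$. Run it with frequency $w_\pi v_\kappa$.

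The mean input of this schedule is $\Delta\rho$ and its mean output is $\Delta\sigma$. The reading probabilities and the mean energy at every stage therefore agree with those of the original engine. Every input has entropy $S(\rho)$. The mean output entropy is
\begin{equation}
\sum_\pi w_\pi S(y(\rho_\pi))\le S(\bar y)\le S(\sigma),
\end{equation}
by concavity and by $\lambda(\sigma)\prec\bar y$. This proves (b).

(c) Suppose $\Gamma^k_{ij}\ne0$ and $\Gamma^k_{ii}>\Gamma^k_{jj}$. Positivity implies $\Gamma^k_{jj}>0$. Let $\rho_{ii}=\rho_{jj}=u$ and $\rho_{ij}=\rho_{ji}=b>0$. Let all other populations equal $\epsilon>0$ and all other coherences vanish. The eigenvalues are $u\pm b$ and $\epsilon$. Take $b$ and $\epsilon$ so small that
\begin{equation}
\epsilon<(u-b)\Gamma^k_{jj},\qquad(u+b)\Gamma^k_{jj}<(u-b)\Gamma^k_{ii}.
\end{equation}
Since $\epsilon$ is the least eigenvalue, rearrangements that average to $\Delta\rho$ must all keep $u\pm b$ on the levels $i,j$. The entries of the corresponding $\I_k(\rho_\pi)$ then share one ordering, so the right side of Eq.~\eqref{perreading} equals $\Erg(\I_k(\Delta\rho))$. By Schur's theorem, $K_r(\I_k(\rho))\ge K_r(\I_k(\Delta\rho))$ for all $r$. The inequality is strict for $r=1$, because $b\,\Gamma^k_{ij}\ne0$. Equation~\eqref{erg} completes the proof.\done

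The feedback in (b) consists of permutations whenever the apparatus maps diagonal states to diagonal states, as every non-invasive one does. The medium is then diagonal at the end of every stage.

Result 1 has two further consequences for a regular apparatus. First, \emph{two classical engines suffice} to match $W$ with no larger loss. The pairs $(W,L)$ of the engines in the schedule span a polygon, and its lowest point at the given $W$ lies on an edge.

Second, \emph{among all engines with a given input spectrum, a single classical one is the most efficient}. Let $\alpha$ be the least value of $L/W$ among the rearrangements that give $W>0$ with passive feedback. Every classical engine with this spectrum obeys $L\ge\alpha W$, by Eq.~\eqref{second} if $W\le0$. By (b), so does every other engine with this spectrum. The optimisation over preparation and feedback thus reduces to at most $d!$ explicit candidates.

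If $\beta'>\beta$ and the best rearranged state is unique, every entangled input does strictly worse. Otherwise all engines in its schedule would have $L=\alpha W$ with $L>0$, and so would be optimal. But the schedule contains at least two different inputs, because $\Delta\rho$ is less pure than $\rho$.

We next bound the classical advantage from below. The relevant quantity is the relative entropy of coherence~\cite{baumgratz} of the measured part,
\begin{equation}
\Coh_M(\rho)=S(\Delta_M\rho)-S(\rho)=D(\rho\|\Delta_M\rho).
\end{equation}
Since $\Delta_M\rho$ is separable, $\Coh_M(\rho)$ is at least the relative entropy of entanglement $E_R(\rho)$~\cite{vedral}. The idea that destroyed coherence is lost work is well established~\cite{kammerlander,santos}. We need to know how much of it a thermal pointer destroys.\\

\noindent\textbf{Result 2 (the cost of entanglement).}

\emph{(a) Let the measurement be unbiased, or let it be non-invasive with a ready subspace and $M$ a qubit. For any feedback, replacing $\rho$ by $\Delta_M\rho$ preserves $W$ and lowers $L$ by exactly $T\Coh_M(\rho)$.}

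\emph{(b) Let the measurement be non-invasive with a ready subspace, in any dimension, and let the feedback permute levels. Replacing $\rho$ by $\Delta\rho$ preserves $W$ and lowers $L$ by at least $fT\Coh_M(\rho)$.}

\emph{For $W>0$, the efficiencies before and after the replacement therefore obey}
\begin{equation}
\frac1{\eta_{ent}}-\frac1{\eta_{sep}}\ge\frac{fT\,E_R(\rho)}{W},\label{gap}
\end{equation}
\emph{with $f$ replaced by $1$ in case (a).}\\

\noindent\emph{Proof.} Given a ready subspace, write $\tau=f\tau'+(1-f)\tau''$, with the states $\tau'$ and $\tau''$ supported on $R$ and on its complement. By Eq.~\eqref{ready}, the operator $U_m\tau'U_{m'}^\dagger$ has the form $\Pi_mX\Pi_{m'}$. Its diagonal vanishes for $m\ne m'$, so the component $\tau'$ dephases $M$ completely.

(a) If $M$ is a qubit, $U_m\tau''U_{m'}^\dagger$ has the form $\Pi_{1-m}X\Pi_{1-m'}$, so $\tau''$ dephases $M$ as well. Thus $\I_k(\rho)=\I_k(\Delta_M\rho)$. For an unbiased measurement the same identity follows from Eq.~\eqref{unb}. The replacement therefore preserves $W$ and changes only the term $S(\rho)$ in Eq.~\eqref{loss}.

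(b) The channel $\rho\mapsto\sigma$ splits as $f\Phi'+(1-f)\Phi''$, with $\Phi'=\Phi'\Delta_M$. Both channels commute with $\Delta$, since they are built from entrywise products and permutations. The input $\Delta\rho$ thus gives the output $\Delta\sigma$, with the same $W$ and $E_{ptr}$. The loss falls by $T[\Coh(\rho)-\Coh(\sigma)]$, where $\Coh(\rho)=D(\rho\|\Delta\rho)$. Joint convexity and monotonicity of $D$ give
\begin{align}
\Coh(\sigma)&\le f\,\Coh(\Delta_M\rho)+(1-f)\,\Coh(\rho)\nonumber\\
&=\Coh(\rho)-f\,\Coh_M(\rho),
\end{align}
as required.\done

In the energy accounting with $E_{prep}\ge0$, the entangled engine pays $E_{prep}+\max(E_{reset},0)$. If the separable engine of Result 2 is reset directly to its input, as in Ref.~\cite{pbv}, it pays $\max(E_{prep}+E_{reset},0)$, which is never larger. The crossover seen in that work is therefore absent once the populations of the two inputs are matched exactly.

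We now vary the pointer temperature.\\

\noindent\textbf{Result 3 (optimal pointer temperature).} \emph{In the setting of Result 2(a), fix $U$ and the feedback. Suppose that $dW/d\beta'>0$ on $[\beta,\infty)$ and that $W>0$ somewhere. Let $\Delta_M\rho_1=\Delta_M\rho_2$ and $\Coh_M(\rho_1)<\Coh_M(\rho_2)$, and let $\beta'_1$ and $\beta'_2$ maximise the respective efficiencies. Then}
\begin{equation}
\beta'_1<\beta'_2\quad\text{or}\quad\beta'_1=\beta'_2=\beta .
\end{equation}
\emph{A maximiser exists if $L>0$ at $\beta'=\beta$. For a qubit pointer there is at most one.}\\

\noindent\emph{Proof.} The two engines have the same function $W(\beta')$. Their losses are $L_1$ and $L_1+g$, where $g=T[\Coh_M(\rho_2)-\Coh_M(\rho_1)]>0$ is constant. Optimality means
\begin{align}
\frac{L_1(\beta_1')}{W(\beta_1')}&\le\frac{L_1(\beta_2')}{W(\beta_2')},\\
\frac{L_1(\beta_2')+g}{W(\beta_2')}&\le\frac{L_1(\beta_1')+g}{W(\beta_1')}.
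\end{align}
Adding these gives $W(\beta_2')\ge W(\beta'_1)$, so $\beta'_2\ge\beta'_1$. The loss is smooth in $\beta'$, because the support of $\sigma$ does not depend on $\beta'$. At a common optimum above $\beta$, both ratios would be stationary. Their difference $g/W$ would then be stationary too, contradicting $dW/d\beta'>0$.

If $L>0$ at $\beta'=\beta$, then $L>0$ everywhere by Eq.~\eqref{second}. The ratio $L/W$ diverges as $W\to0^+$, and also as $\beta'\to\infty$ by Eq.~\eqref{cool}. It therefore has a minimum on the set where $W>0$.

For a qubit pointer with ground state probability $P$, the quantities $W$, $E_{ptr}$ and $\sigma=P\sigma_0+(1-P)\sigma_1$ are affine in $P$. Up to an affine term,
\begin{equation}
L/T=D(\tau_\beta\|\tau)+S(\sigma)-h(P).
\end{equation}
The first term is strictly convex. Up to another affine term, $h(P)-S(\sigma)$ is the conditional entropy of the label in the state $P\ketbra{0}\otimes\sigma_0+(1-P)\ketbra{1}\otimes\sigma_1$, and is therefore concave. So $L$ is strictly convex. If two values of $P$ attained the minimum $\alpha$ of $L/W$, then $L-\alpha W$ would be negative between them, which is impossible.\done

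\section{Two Qubit Engines}\label{sec:qubits}

We first return to the engine of Ref.~\cite{pbv}. The qubit gaps differ by $\delta=\omega_B-\omega_A>0$. A qubit pointer with gap $E_P$ measures $B$, and the qubits are swapped if the pointer is found excited. The non-invasive coupling is a controlled NOT. The unbiased coupling writes the initial value of $B$ on the pointer, and flips $B$ if the pointer started excited. For input populations $p_{ab}$, the respective work outputs are
\begin{align}
W_{ni}&=\delta\,[\,p_{01}P-p_{10}(1-P)],\\
W_{ub}&=\delta\,[\,p_{01}P-p_{11}(1-P)].
\end{align}
Both have positive slope in $P$ for every full-rank input. Results 2(a) and 3 therefore apply to all parameter values for which the engine can deliver work. An entangled input is strictly less efficient than its dephased version at every $P$ with $W>0$. Its optimal pointer is strictly colder, unless neither engine benefits from cooling.

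The optimum takes a simple form for the controlled NOT, in the limit where $p_{10}=\cos^2\theta$ and $p_{01}=\sin^2\theta$. Then $W=\delta(P-\cos^2\theta)$, $S(\sigma)=h(P)$ and $E_{ptr}=E_P(2P-1)\sin^2\theta$. Let $P_0$ be the value of $P$ without cooling. Setting the derivative of $L/W$ to zero gives
\begin{multline}
\frac{(P-\cos^2\theta)(P-P_0)}{P(1-P)}-D(\tau_\beta\|\tau)\\
=\tfrac12\beta E_P\sin^22\theta-\ln P_0-S(\rho).
\end{multline}
The left side increases with $P$ wherever $W>0$. The two engines differ only through $S(\rho)$, which is $0$ for the pure entangled input and $h(\sin^2\theta)$ for the dephased one.

We now show that these conclusions do not extend to every apparatus. The mechanism is an observation of Fuchs and Jacobs~\cite{fuchs}: a weak measurement can purify a state more effectively when it does not commute with that state. We build such a weak measurement into the \emph{wrong} readings of a maximally faithful pointer.\\

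\noindent\textbf{Result 4 (an entanglement advantage).} \emph{Take two qubits with any positive gaps, and any $T>0$. There are a four-level pointer at non-zero temperature, a maximally faithful non-invasive measurement of $AB$, and an engine with full-rank entangled input and $W>0$, with the following property. Its loss is strictly smaller than that of every engine with separable input on this apparatus, whatever the spectrum of that input and whatever the feedback. It is therefore more efficient than every separable engine, or schedule of them, with the same work.}\\

\noindent\emph{Proof.} Fix $0<t<1/2$. On $[0,1/2]$, the function $h(p)-h(tp)$ vanishes at $p=0$, and at $p=1/2$ it is positive with negative slope. Its maximum $G_*$ is thus attained at some $0<p_*<1/2$ and exceeds $\ln2-h(t/2)$. Choose $0<\epsilon<1/2$ so close to $1/2$ that
\begin{equation}
\ln2-h(t\epsilon)<G_*.\label{eps}
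\end{equation}

Label the pointer levels by the results they indicate, and give them energies
\begin{equation}
e_{10}=0,\quad e_{01}=\frac1{\beta'}\ln\frac{1-t}{t},\quad e_{00}=e_{11}=\Lambda.
\end{equation}
We will choose $\Lambda>0$ first and $\beta'$ afterwards. Let $U_i\ket{10}_P=\ket{i}_P$ and $U_i\ket{01}_P=\ket{\phi_i}$, where
\begin{align}
\ket{\phi_{01}}&=\sqrt{\epsilon}\ket{00}_P+\sqrt{1-\epsilon}\ket{11}_P,\nonumber\\
\ket{\phi_{10}}&=\sqrt{1-\epsilon}\ket{00}_P+\sqrt{\epsilon}\ket{11}_P,\\
\ket{\phi_{00}}&=\ket{11}_P,\qquad\ket{\phi_{11}}=\ket{00}_P.\nonumber
\end{align}
Each $\ket{\phi_i}$ is orthogonal to $\ket{i}_P$, so each $U_i$ extends to a unitary, and we fix one such extension. The pointer ground state always goes to the correct reading, so the measurement is maximally faithful.

By Eq.~\eqref{y}, the least loss for input $\rho$ is $E_{cool}+L_0(\rho)$, where
\begin{equation}
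L_0=E_{ptr}-TG,\qquad G(\rho)=S(\rho)-S(y(\rho)).
\end{equation}
The cooling cost is common to all engines, so only $L_0$ matters. As $\beta'\to\infty$ at fixed $\Lambda$, the pointer state tends to $(1-t)\ketbra{10}+t\ketbra{01}$. Eigenvalues and entropies are uniformly continuous, so $L_0$ converges uniformly in $\rho$. We first work in this limit, where
\begin{equation}
L_0(\rho)=\Lambda[t+(1-t)z(\rho)]-TG(\rho)\label{limit}
\end{equation}
and $z(\rho)$ is the total population of $\ket{00}$ and $\ket{11}$.

Suppose $z(\rho)=0$. Readings $01$ and $10$ leave states of rank at most one. Readings $00$ and $11$ leave $tN\rho N$ and $tN'\rho N'$. Here $N=\operatorname{diag}(\sqrt\epsilon,\sqrt{1-\epsilon})$ on the span of $\ket{01}$ and $\ket{10}$, and $N'$ has the two entries exchanged. Hence
\begin{equation}
G(\rho)=S(\rho)-h(ts),
\end{equation}
where $s$ is the sum of the smaller eigenvalues of the $2\times2$ matrices $N\rho N$ and $N'\rho N'$.

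A separable state with $z=0$ is diagonal, since its partial transpose must be positive~\cite{peres}. If its smaller population is $p$, then
\begin{equation}
s=\epsilon p+\min\{(1-\epsilon)p,\,\epsilon(1-p)\}=\min(p,\epsilon).
\end{equation}
It follows that $G\le G_*$, by the definition of $G_*$ if $p\le\epsilon$ and by Eq.~\eqref{eps} otherwise.

Now take the entangled state
\begin{equation}
\rho_*=(1-p_*)\ketbra{\Psi_+}+p_*\ketbra{\Psi_-},
\end{equation}
with $\ket{\Psi_\pm}=(\ket{01}\pm\ket{10})/\sqrt2$. Both $2\times2$ matrices have trace $1/2$ and determinant $\epsilon(1-\epsilon)p_*(1-p_*)$. So $s\le1/2$ and
\begin{equation}
s(1-s)=4\epsilon(1-\epsilon)\,p_*(1-p_*)<p_*(1-p_*).
\end{equation}
Thus $s<p_*$, and $G(\rho_*)=G_*+2\gamma$ for some $\gamma>0$.

It remains to treat separable states with $z>0$. The limiting function $G$ is continuous and independent of $\Lambda$, and the separable states form a compact set. Hence there is $z_0>0$ such that $G\le G_*+\gamma$ for all separable states with $z\le z_0$. Choose $\Lambda$ with $\Lambda(1-t)z_0\ge T\ln4$. Since $G\le\ln4$, states with $z>z_0$ have $L_0\ge\Lambda t$. In both cases, a separable $\rho$ obeys
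\begin{equation}
L_0(\rho)\ge\Lambda t-T(G_*+\gamma)=L_0(\rho_*)+T\gamma .
\end{equation}
With passive feedback, $\rho_*$ delivers the work $(\omega_A+\omega_B)/2-ts\min(\omega_A,\omega_B)>0$.

Finally, take $\beta'$ large but finite, and mix a small amount of $I/4$ into $\rho_*$. Pointer and input now have full rank. By uniform convergence and continuity, the input is still entangled, its work is still positive, and the gap in the loss is still at least $T\gamma/2$.\done

This apparatus violates Eq.~\eqref{reg}, as Result 1 requires. In the limit used above, reading $00$ has the unequal probabilities $t\epsilon$ and $t(1-\epsilon)$ on $\ket{01}$ and $\ket{10}$, yet it retains coherence between them.

\section{Discussion}\label{sec:disc}

Reference~\cite{pbv} found in an example that classical correlations can replace entanglement in an engine with a thermal pointer. We have proved this for every regular apparatus, in all finite dimensions, at all pointer temperatures and for all unitary feedback. The classical engines need no purer fuel, since their inputs have the same spectrum as the entangled one. Under the hypotheses of Result 2, entanglement carries a loss of at least $fTE_R$ per cycle. Under those of Result 3, this loss does not depend on the pointer temperature. It is then best offset by extracting more work per cycle, which explains why the entangled engine prefers a colder pointer.

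Once the entropic cost of resetting is counted, the statement is false for general feedback engines, even with maximally faithful measurements in the energy basis. What matters is the coherence left by the wrong readings. The effect needs a non-ideal measurement, because a perfectly faithful non-invasive one dephases $M$ completely. For non-invasive measurements and a non-degenerate ground state, Eq.~\eqref{reg} is exactly the condition under which classical rearrangements suffice reading by reading.

Our comparisons concern mean work and minimal costs, and do not address power or fluctuations. Result 4 shows that an advantage exists, but we have not optimised its size. We also leave open whether an advantage can survive when the separable engine may choose a different non-invasive coupling to the same pointer.

\end{document}
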